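\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hspace*{\fill}$\square$\smallskip}
\newcommand{\disj}{\stackrel{.}{\cup}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\begin{center}
{\Large\bf On the nonexistence theorems\\[4pt] for tight spherical designs.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\sc Abstract}:
We give short proofs of the theorems of Nebe and Venkov that rule out tight
spherical $5$- and $7$-designs in infinitely many dimensions.
For $7$-designs, two evaluations of one sum replace a table of $24$ cases.
For $5$-designs, the discriminant group is read off from the real and imaginary
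parts of one Gauss sum. We also correct a $2$-adic determinant in one of their
statements and remove a hypothesis from another.
}

\section{Introduction.}

Following Delsarte, Goethals and Seidel \cite{DGS}, a finite subset of a sphere
in $\R^n$ is called a spherical $t$-design if averaging over it integrates all
polynomials of degree at most $t$ exactly. For $t=2j+1$ such a set has at least
$2\binom{n+j-1}{j}$ points. A design of this size is called {\bf tight}, and it
is necessarily antipodal. After the work of Bannai and Damerell \cite{BD1,BD2},
the odd strengths that remain unclassified are $5$ and $7$. For $n>3$ a tight
$5$-design requires $n=(2m+1)^2-2$ and a tight $7$-design requires $n=3d^2-4$,
with positive integers $m$ and $d$. Examples are known for $m=1,2$ and $d=2,3$.

Bannai, Munemasa and Venkov \cite{BMV} obtained further restrictions from the
lattice $\Lambda$ spanned by the design. Nebe and Venkov \cite{NV} extended them
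in three theorems. Write $v_p$ for the $p$-adic valuation and consider the
condition
\begin{equation}\tag{$*$}
v_3(d^3-d)\le 4 \quad\mbox{and}\quad v_p(d^3-d)\le 2 \mbox{ for all primes } p\ge5 .
\end{equation}
\begin{itemize}
\item[(A)] If $(*)$ holds, there is no tight $7$-design with $v_2(d)\in\{2,3,4\}$
\cite[Theorem 3.3]{NV}.
\item[(B)] A tight $7$-design with $d$ odd and $d\not\equiv\pm1\pmod{16}$ has
$d\equiv\pm3\pmod{32}$. The sign determines the $2$-adic square class of
$\det\Lambda$, and under $(*)$ the sign is $+$ \cite[Theorem 3.5]{NV}.
\item[(C)] A tight $5$-design with $m$ even and $m(m+1)/2$ squarefree has
$m\equiv-1\pmod3$, and the associated even lattice has discriminant group
$\Z/6\Z$ \cite[Theorem 4.6]{NV}.
\end{itemize}

We reprove these as Theorems \ref{even}, \ref{odd} and \ref{five}. The lattices,
the summation of integer valued polynomials over the design, and the use of
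characteristic vectors and of Milgram's formula all come from \cite{BMV,NV}.
Our proof of (A) is theirs, except that one polynomial bounds the denominators
of norms at all primes. The other two proofs change substantially.

The proof of (B) in \cite{NV} tests two congruences, with two free parameters,
in each of $24$ cases. We rescale the characteristic vector so that its norm is
exactly $d$ or $5d$. A single sum then factors, and the result is visible from
the factors.

The proof of (C) in \cite{NV} examines the Sylow subgroups of the discriminant
group separately and compares their Gauss sums. Xu \cite{Xu} has recently
excluded more values of $m$; those extensions are not treated here.
Equation (\ref{gauss}) below is in \cite[Lemmas 3.2 and 3.3]{Xu}, where the
argument also continues through the Sylow subgroups. We avoid this analysis
altogether: the terms of the Gauss sum take only two values, so it is enough to
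count them.

One clause of (B) needs a correction. The square class of $\det\Lambda$ is given
in \cite{NV} as $1$ for $d\equiv3$ and as $3$ for $d\equiv-3\pmod{32}$. Modulo
$4$, which is all that the nonexistence results use, this is part of Theorem
\ref{odd}. Modulo $8$ the argument in \cite{NV} has a gap, and Theorem \ref{det}
shows that the classes are $1$ and $-1$. So the printed value $3$ could hold
only vacuously, and we prove the corrected clause in its place (see Remark
\ref{gap}). The same lemma shows that (A) holds without $(*)$ (Theorem
\ref{strong}). Sections 3 and 4 do not depend on these additions.

\section{General identities.}

Let $X\disj-X$ be an antipodal $t$-design in $\R^n$, scaled so that $(x,x)=d$
for $x\in X$, and put $s=|X|$. Averaging $(x,\alpha)^{2j}$ over the sphere gives
(see \cite{Venkov})
\begin{equation}\label{mom}
\sum_{x\in X}(x,\alpha)^{2j}
=\frac{1\cdot3\cdots(2j-1)\,s\,d^j}{n(n+2)\cdots(n+2j-2)}\,(\alpha,\alpha)^j
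\qquad(2\le 2j\le t).
\end{equation}
In both cases below all $(x,y)$ with $x,y\in X$ are integers. So the $\Z$-span
$\Lambda$ of $X$ is an integral lattice of rank $n$, with dual lattice
$\Lambda^*$. In a basis of $\Lambda$, (\ref{mom}) is a polynomial identity over
$\Q$. It therefore also holds for $\alpha\in\Lambda\otimes\Q_2$.

We use two classical facts about lattices.
\begin{itemize}
\item[(L1)] (Milgram's formula, \cite[Appendix 4]{MH}.) An even positive
definite lattice $L$ of rank $n$ satisfies
$$\sum_{\gamma\in L^*/L}\exp(\pi i(\gamma,\gamma))=\sqrt{|L^*/L|}\,\exp(\pi i n/4).$$
In particular $8\mid n$ if $L$ is unimodular.
\item[(L2)] (\cite[\S93]{OM}.) An odd unimodular $\Z_2$-lattice has an
orthogonal basis. An even one is an orthogonal sum of planes
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and at most one plane
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.
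\end{itemize}
Recall also that $(\Z_2^*)^2=1+8\Z_2$.

\section{Tight spherical $7$-designs.}

For a tight $7$-design we have $n=3d^2-4$ and $s=n(n+1)(n+2)/6$, and distinct
elements of $X$ have inner product $0$ or $\pm1$ \cite{DGS,BMV}.
Put $c=d^3-d$. For vectors $\alpha,\beta$ abbreviate
$$k=(x,\alpha),\quad l=(x,\beta),\quad N=(\alpha,\alpha),\quad
M=(\beta,\beta),\quad b=(\alpha,\beta).$$
With all sums taken over $x\in X$, we get from (\ref{mom})
\begin{equation}\label{mom7}
\begin{aligned}
\sum 1&=\tfrac12(d^2-1)(3d^2-4)(3d^2-2), &\quad \sum k^2&=\tfrac c2(3d^2-2)N,\\
\sum k^4&=\tfrac c2\cdot3dN^2, & \sum k^6&=\tfrac c2\cdot5N^3 .
\end{aligned}
\end{equation}
Polarization gives $\sum kl=\frac c2(3d^2-2)b$, $\sum k^3l=\frac c2\cdot3dNb$ and
$\sum k^3l^3=\frac c2(2b^3+3NMb)$. Hence
\begin{equation}\label{mixed}
\sum(k^3-k)(l^3-l)=\frac c2\,b\,\bigl(2b^2-2+3(N-d)(M-d)\bigr).
\end{equation}

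\begin{lemma}\label{unimod}
If $v_2(c)\le4$, then $\det\Lambda$ is odd. If $(*)$ holds as well, then
$\det\Lambda=1$.
\end{lemma}

\bew
A prime $p$ does not divide $\det\Lambda$ if all inner products in $\Lambda^*$
are $p$-integral. Let $\alpha,\beta\in\Lambda^*$, so that $k,l\in\Z$. Summing
$k^2(k^2-1)(k^2-4)/360=\binom{k+3}{6}+\binom{k+2}{6}$ over $X$ gives
$$\frac{c}{144}\Bigl(N^3-3dN^2+\frac{12d^2-8}{5}N\Bigr)\in\Z .$$
If $v_p(N)<0$, the bracket has valuation $3v_p(N)\le-3$. So for every prime with
$v_p(c/144)\le2$, all norms in $\Lambda^*$ are $p$-integral, and hence so is
$2b$. Under $(*)$ this settles all odd primes. For $p=2$ it leaves only the
possibility $v_2(b)=-1$. In that case the right side of (\ref{mixed}) has
valuation $v_2(c)-3\le1$, whereas each term on the left is divisible by $4$.
\eb

\begin{theorem}\label{even}
If $v_2(d)\in\{2,3,4\}$ and $(*)$ holds, there is no tight $7$-design in
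dimension $3d^2-4$.
\end{theorem}

\bew
The lattice $\Lambda$ would be even, unimodular by Lemma \ref{unimod}, and of
rank $n\equiv4\pmod8$. This contradicts (L1).
\eb

\begin{theorem}\label{odd}
Suppose that a tight $7$-design exists in dimension $3d^2-4$, where $d$ is odd
and $d\not\equiv\pm1\pmod{16}$. Then
$$d\equiv\pm3\pmod{32}\qquad\mbox{and}\qquad\det\Lambda\equiv-d\pmod4 .$$
If $(*)$ holds, then $d\equiv3\pmod{32}$.
\end{theorem}

\bew
The hypothesis says that $v_2(c)=v_2(d^2-1)\le4$. By Lemma \ref{unimod} and (L2),
$\Lambda\otimes\Z_2$ has an orthogonal basis $e_1,\dots,e_n$ whose norms
$a_1,\dots,a_n$ are units. Take $\alpha=e_1+\dots+e_n$. Then
$k=(x,\alpha)\equiv(x,x)\pmod2$ is odd for all $x\in X$, and $N=\sum a_j$ is odd
because $n\equiv7\pmod8$.

Since $8\mid k^3-k$, the sum (\ref{mixed}) with $\beta=\alpha$ is divisible by
$64$. As $v_2(c/2)\le3$, this gives $8\mid(N-d)^2$, so $N\equiv d\pmod4$.
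Multiplying $\alpha$ by a $2$-adic unit keeps every $k$ odd and multiplies $N$
by an arbitrary element of $1+8\Z_2$. We may therefore assume that $N=rd$ with
$r=1$ or $r=5$.

For odd $k$ write $k^2=1+8u$. Then
$$f(k):=(k^2-1)^2(k^2-9)=k^6-11k^4+19k^2-9$$
equals $2^9u^2(u-1)$ and is divisible by $2^{10}$. On the other hand,
(\ref{mom7}) gives
\begin{align*}
\sum f(k)&=\frac{d^2-1}{2}\bigl((5r^3-33r^2+57r-81)d^4+(162-38r)d^2-72\bigr)\\
&=\begin{cases}
-2(d^2-1)^2(13d^2-18)&\mbox{if } r=1,\\
2(d^2-1)(d^2-9)(d^2+2)&\mbox{if } r=5.
\end{cases}
\end{align*}
The first value has valuation at most $9$, so $r=5$ and
$2^9\mid(d^2-1)(d^2-9)$. Thus $2^5\mid d^2-9$. This forces $v_2(d^2-1)=3$, and so
$2^6\mid d^2-9$. Equivalently, $d\equiv\pm3\pmod{32}$.

We have also shown that $\sum a_j\equiv5d\pmod8$. Therefore
$$\det\Lambda\equiv\prod a_j\equiv1+\sum(a_j-1)\equiv d+2\equiv-d\pmod4 .$$
Under $(*)$ we have $\det\Lambda=1$, so $d\equiv3\pmod4$.
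\eb

\begin{kor}
The values $d=4,5,7,8,9,11,12,13,16,19,20,21,\dots$ do not occur for tight
$7$-designs.
\end{kor}

\section{Tight spherical $5$-designs.}

Here $d=2m+1$, $n=d^2-2\equiv7\pmod8$ and $s=n(n+1)/2$, and distinct elements
of $X$ have inner product $\pm1$ \cite{DGS,BMV}. Put $q=m(m+1)/2$. In the
notation of Section 3, (\ref{mom}) becomes $\sum k^2=4qdN$ and
$\sum k^4=12qN^2$.

\begin{lemma}\label{two}
If $q$ is squarefree and $\alpha\in\Lambda^*$, then $a=3(\alpha,\alpha)$ is an
integer congruent to $0$ or $d$ modulo $3$.
\end{lemma}

\bew
Summing the integers $(k^4-k^2)/12$ gives $qa(a-d)\in9\Z$. The square of the
denominator of $a$ therefore divides $q$, so $a\in\Z$. Since $9\nmid q$, we get
$3\mid a(a-d)$.
\eb

Let $\Lambda_+$ be the sublattice of vectors of even norm in $\Lambda$, and put
$\Gamma=\frac1{\sqrt2}\Lambda_+$. A vector $\lambda=\sum n_xx\in\Lambda$ satisfies
$(\lambda,\lambda)\equiv(\lambda,y)\equiv\sum n_x\pmod2$ for all $y\in X$. So
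$\Lambda_+$ has index $2$ in $\Lambda$ and lies in $2\Lambda^*$. It is spanned by
the vectors $x\pm y$ with $x,y\in X$, whose norms are multiples of $4$. Hence
$\Gamma$ is even and $\Gamma\subset\sqrt2\Lambda^*$. Fix $y\in X$. Since $y/2$
lies in $\Lambda_+^*$ but not in $\Lambda^*$,
$$\Gamma^*=\sqrt2\,\Lambda_+^*=\sqrt2\,\Lambda^*\ \disj\ \sqrt2\,(\Lambda^*+y/2).$$

The hypotheses of \cite[Lemma 4.5 and Theorem 4.6]{NV} say exactly that $q$ is
squarefree, with $m$ odd and even respectively. We prove both results together.

\begin{theorem}\label{five}
Suppose that a tight $5$-design exists in dimension $(2m+1)^2-2$ and that
$m(m+1)/2$ is squarefree. If $m$ is odd, then $\Gamma^*/\Gamma\cong\Z/2\Z$. If
$m$ is even, then $\Gamma^*/\Gamma\cong\Z/6\Z$ and $m\equiv-1\pmod3$.
\end{theorem}

\bew
Let $\sqrt2\alpha_1,\dots,\sqrt2\alpha_h$ represent $\sqrt2\Lambda^*/\Gamma$, so
that $|\Gamma^*/\Gamma|=2h$, and put
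$$G=\sum_{j=1}^h\exp(2\pi i(\alpha_j,\alpha_j)).$$
Replacing $\alpha_j$ by $\alpha_j+y/2$ adds $d/4$ plus an integer to its norm.
So (L1) for $\Gamma$ reads
\begin{equation}\label{gauss}
(1+i^d)\,G=(1-i)\sqrt h .
\end{equation}
By Lemma \ref{two}, every term of $G$ is $1$ or $\zeta=\exp(2\pi id/3)$.

If $m$ is odd, then $G=\sqrt h$ is real. So all terms equal $1$, and $h=1$.

If $m$ is even, then $G=-i\sqrt h$. The imaginary part is negative, so
$\zeta=(-1-i\sqrt3)/2$. This means $d\equiv2\pmod3$, that is, $m\equiv-1\pmod3$.
The real part is zero, so exactly two thirds of the terms equal $\zeta$. Thus
$G=\frac h3(1+2\zeta)=-ih/\sqrt3$, and $h=3$.
\eb

\begin{kor}
The values $m=4,6,10,12,22,28,30,34,42,46,\dots$ do not occur for tight
$5$-designs.
\end{kor}

The list in \cite{NV} also contains $m=3$, which is a separate result of
\cite{BMV}.

\section{The determinant modulo $8$.}

We return to tight $7$-designs and put $V=\Lambda\otimes\Q_2$. As in the
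Bruck--Ryser theorem \cite{BR}, we diagonalize one quadratic space in two ways.
Write $[a_1,\dots,a_n]$ for a diagonal form, $V^{(a)}$ for $V$ with its form
multiplied by $a$, and $j\times W$ for the orthogonal sum of $j$ copies of $W$.

\begin{lemma}\label{cube}
If $V\cong[a_1,\dots,a_n]$, then
$$V\perp(n-1)\times V^{(3)}\perp[6a_ia_ja_k]_{i<j<k}\perp V^{(-1)}
\ \cong\ s\times[c]\perp V^{(-6)} .$$
\end{lemma}

\bew
Let $e_1,\dots,e_n$ be an orthogonal basis of $V$ with norms $a_i$, and let
$S\subset V^{\otimes3}$ be the space of symmetric tensors. Its dimension is $s$.
Summing the distinct permutations of each $e_i\otimes e_j\otimes e_k$ gives an
orthogonal basis of $S$ with norms $a_i^3$, $3a_ia_j^2$ ($i\ne j$) and
$6a_ia_ja_k$ ($i<j<k$). So the left side is $S\perp V^{(-1)}$.

In this space the $s$ vectors $x^{\otimes3}\oplus x$ with $x\in X$ have inner
products $(x,x')^3-(x,x')$. They are therefore pairwise orthogonal of norm $c$.
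For $y\in V$ put
$$T_y=\sum_i a_i^{-1}(y\otimes e_i\otimes e_i+e_i\otimes y\otimes e_i
+e_i\otimes e_i\otimes y)\in S .$$
Then $(T_y,x^{\otimes3})=3d(x,y)$ and $(T_y,T_z)=3(n+2)(y,z)$. So the vectors
$T_y\oplus3dy$ are orthogonal to all $x^{\otimes3}\oplus x$. They form a copy of
$V^{(-6)}$, because $3(n+2)-9d^2=-6$. The two subspaces are nondegenerate and
their dimensions add up to $s+n$.
\eb

For $a\in\Z_2^*$ let $\varepsilon(a)=\pm1$ be congruent to $a$ modulo $4$. The
{\bf oddity} is an isometry invariant of nondegenerate quadratic spaces over
$\Q_2$ with values in $\Z/8\Z$. It is additive on orthogonal sums, and equals $a$
on $[a]$ and $\varepsilon(a)$ on $[2a]$ \cite[Chapter 15, \S5]{CS}.

Suppose that all $a_i$ are units and that $4\mid s$. Put
$\varepsilon_i=\varepsilon(a_i)$ and
$$A=\sum a_i,\qquad E=\sum\varepsilon_i,\qquad
E_3=\sum_{i<j<k}\varepsilon_i\varepsilon_j\varepsilon_k=\frac{E^3-(3n-2)E}{6}.$$
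The oddity of $[c]$ is odd, so comparing oddities in Lemma \ref{cube} gives
\begin{equation}\label{oddity}
3(n-1)A-E_3\equiv s+E\pmod8 .
\end{equation}

\begin{theorem}\label{det}
In Theorem \ref{odd} we have $\det\Lambda\in(\Z_2^*)^2$ if $d\equiv3\pmod{32}$,
and $\det\Lambda\in-(\Z_2^*)^2$ if $d\equiv-3\pmod{32}$.
\end{theorem}

\bew
The class modulo $4$ is known, so it suffices to show that
$\det\Lambda\equiv\pm1\pmod8$. Take the $a_i$ from the proof of Theorem
\ref{odd}. We have $n\equiv23\pmod{64}$, $s\equiv4\pmod8$ and
$A\equiv E\pmod4$, so (\ref{oddity}) becomes $E-E_3\equiv4\pmod8$. Multiplying by
$6$ gives $E(9-E^2)\equiv8\pmod{16}$, whence $E\equiv\pm1\pmod8$. Also
$A\equiv5d\equiv\pm1\pmod8$, and therefore $A\equiv E\pmod8$. So the number of
$a_i\equiv\pm3\pmod8$ is even, and $\prod a_i\equiv\pm1\pmod8$.
\eb

\begin{remark}\label{gap}
{\rm
The value $3$ in \cite[Theorem 3.5]{NV} comes from the assumption that every odd
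unimodular $\Z_2$-lattice has the form $[1,\dots,1,a]$. This fails for
$[-1,\dots,-1]$ in rank $n\equiv7\pmod8$. That lattice has oddity $1$, while
$[1,\dots,1,-1]$, the only candidate with the same determinant, has oddity $5$.
By Theorem \ref{det}, the clause as printed is equivalent to the nonexistence of
tight $7$-designs for all $d\equiv-3\pmod{32}$. Without $(*)$, this is proved
neither in \cite{NV} nor here.
}
\end{remark}

Lemma \ref{cube} also makes the odd primes in Theorem \ref{even} irrelevant.

\begin{theorem}\label{strong}
If $v_2(d)\in\{2,3,4\}$, there is no tight $7$-design in dimension $3d^2-4$.
\end{theorem}

\bew
Here $n\equiv s\equiv4\pmod8$, so $\binom n3$ is even and $\binom{n-1}2$ is odd.
Put $\Delta=\det V$. Modulo squares, the two sides of Lemma \ref{cube} have
determinants $\Delta^{n+1+\binom{n-1}2}$ and $\Delta$. Hence $\Delta$ is a square.
By Lemma \ref{unimod}, $\Lambda\otimes\Z_2$ is even and unimodular. The second
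type of plane in (L2) would give the nonsquare $\Delta=-3$, so $V$ is
hyperbolic. We may thus take half of the $a_i$ equal to $1$ and half equal to
$-1$. Then $A=E=E_3=0$, and (\ref{oddity}) gives $8\mid s$, a contradiction.
\eb

The smallest value excluded by Theorem \ref{strong} but not by Theorem
\ref{even} is $d=124$.

\end{document}
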